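\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\occ}{\mathit{occ}}
\newcommand{\bord}{{\rm bord}}

\title{Output-sensitive searching of maximal subrepetitions in a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A maximal $\delta$-subrepetition is a factor with exponent in $[1+\delta,2)$ whose minimal
period grows under every one-letter extension. We give a deterministic algorithm which lists
all of them in a word of length~$n$ over an integer alphabet in time
$O(n\log\frac{2}{\delta}+\occ)$, where $\occ$ is their number. Earlier algorithms can spend
$\Omega(n/\delta)$ time even when the output is small, so the overhead depends exponentially
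less on $1/\delta$. In particular we obtain the worst-case optimal time $O(n/\delta)$ asked for
by Kolpakov. More generally, all maximal repetitions of any exponent greater than~1, or those
whose period obeys an arbitrary upper bound depending on the length of the longest border, are
listed in $O(n\log n+\occ)$ time. This is optimal over ordered alphabets.
\end{abstract}

Throughout, $w=w[1]\ldots w[n]$ is a word whose letters are integers bounded by a polynomial
in~$n$, and the model of computation is the word RAM. We add two different letters $w[0]$ and
$w[n+1]$ which do not occur in~$w$. The {\it factor} $w[i]\ldots w[j-1]$ is written $w[i..j)$,
and we say that it {\it starts} at~$i$ and {\it stops} at~$j$.

For a word $z$ let $p(z)$ be its minimal period and $e(z)=|z|/p(z)$ its {\it exponent}.
A {\it border} of~$z$ is a shorter word which is both a prefix and a suffix of~$z$. The longest
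border is denoted by $\bord(z)$, and its length is $c(z)=|z|-p(z)$. A factor $r=w[i..j)$ with
$m=c(r)\ge 1$ is {\it maximal} if its minimal period extends in neither direction, that is,
\begin{equation}
w[i-1]\neq w[j-m-1]\qquad\mbox{and}\qquad w[i+m]\neq w[j].
\label{maxcond}
\end{equation}
A maximal factor is a {\it run} if $e(r)\ge 2$ and a {\it maximal subrepetition} otherwise.
For $0<\delta<1$, a maximal subrepetition with $e(r)\ge 1+\delta$ is a {\it maximal
$\delta$-subrepetition}. Factors are reported by their endpoints and minimal periods, and
arithmetic with $\delta$ is assumed to take constant time.

For runs the searching problem is settled.
\begin{theorem}[\cite{KK99,Runs}]
The word $w$ has $O(n)$ runs, and they can be listed in $O(n)$ time.
\label{thmruns}
\end{theorem}

Kolpakov, Kucherov and Ochem~\cite{KKO} observed that the threshold~2 has no formal
justification and began the study of maximal factors of every exponent greater than~1. The main
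tool so far has been the {\it maximal $\alpha$-gapped repeat}. This is a factor $w[i..j)=uvu$
in which the border~$u$, not necessarily the longest one, satisfies $|uv|\le\alpha|u|$
and~(\ref{maxcond}) with $m=|u|$. There are $O(\alpha n)$ such repeats, and they can be found in
$O(\alpha n)$ time~\cite{CKK,GIIKM}. Taking $\alpha=1/\delta$ gives the following bound, which is
tight in the worst case.
\begin{theorem}[\cite{CKK,GIIKM}]
The word $w$ has $O(n/\delta)$ maximal $\delta$-subrepetitions.
\label{thmcount}
\end{theorem}

We consider two problems. In each of them $\occ$ denotes the size of the output.
\begin{problem}
Given $w$ and $\delta$, list the maximal $\delta$-subrepetitions of~$w$.
\label{probdelta}
\end{problem}
\begin{problem}
Given $w$ and an arbitrary table of integers $g(1),\ldots,g(n)$, list the maximal
subrepetitions $r$ of~$w$ such that $p(r)\le g(c(r))$.
\label{probg}
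\end{problem}
Problem~\ref{probdelta} is the case $g(m)=\lfloor m/\delta\rfloor$. The case $g(m)=n$ gives,
together with the runs, the whole set studied in~\cite{KKO}.

The first algorithms for Problem~\ref{probdelta} were quadratic in $1/\delta$~\cite{KPPK}.
The time $O(\frac{n}{\delta}\log\frac{1}{\delta})$ follows by testing each gapped repeat with
the period queries of~\cite{KRRW}. Kolpakov~\cite{Kolpakov} reached the same bound by a direct
method and asked whether $O(n/\delta)$ is possible. The algorithms with this bound first
generate all maximal $1/\delta$-gapped repeats and then discard those which have a longer border.

Almost everything can be discarded in this way. Let $w$ be a prefix of the Fibonacci word and
let $\delta\ge 1/n$ be small. The factor $baab$ occurs in $w$ with bounded gaps. Pairing the
first $a$ of one occurrence with the second $a$ of a later one gives $\Omega(n/\delta)$ maximal
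$1/\delta$-gapped repeats. However, the minimal period of every factor of~$w$ is a Fibonacci
number~\cite{CS}, and at most $\min(n,n/(\delta p))$ maximal $\delta$-subrepetitions have a
given minimal period~$p$. Hence $\occ=O(n\log\frac{1}{\delta})$.

So the real question is whether subrepetitions can be found without paying for the gapped
repeats. Output-sensitive algorithms are known for two neighbouring families. Brodal, Lyngs\o,
Pedersen and Stoye~\cite{BLPS} list the larger family of maximal repeats with bounded gap in
$O(n\log n)$ time plus their number. Maximal closed substrings~\cite{BDFP}, in which the border
has no internal occurrence, form a smaller family, always of size $O(n\log n)$~\cite{Kosolobov}.
Fischer and K\"oppl~\cite{FK} list all $k$ of them in $O(n\sqrt{\log n}+k\log\log n)$ time.
We know of no output-sensitive algorithm for subrepetitions.

In this paper we solve Problem~\ref{probg} in $O(n\log n+\occ)$ time (Theorem~\ref{thmg}) and
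Problem~\ref{probdelta} in $O(n\log\frac{2}{\delta}+\occ)$ time (Theorem~\ref{thmdelta}).
The idea is that a repeat which has to be discarded always has a longer border of one of two
kinds: a node of a suffix tree, or a shorter word which has already been reported. In suitable
coordinates each such word excludes a whole rectangle of repeats, and we search only the
complement of these rectangles.

We use constant-time range maximum queries after linear preprocessing~\cite{BF}, and the
following known queries.
\begin{theorem}
A word over an integer alphabet can be preprocessed deterministically in linear time so that its
suffix tree is available~\cite{Farach} and, for factors $x,y$ given by their positions, one can find
\begin{enumerate}
\item the lengths of the longest common prefix and the longest common suffix of $x$ and $y$ in
$O(1)$ time~\cite{Farach,BF};
\item the {\it locus} of $x$, that is, the highest node of the suffix tree whose label has the
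prefix~$x$, in $O(1)$ time~\cite{BKPR};
\item if $|y|<2|x|$, all occurrences of $x$ in $y$, as one arithmetic progression, in $O(1)$
time~\cite{KRRW};
\item the period $p(x)$ in $O(\log|x|)$ time~\cite{KRRW}.
\end{enumerate}
\label{thmtools}
\end{theorem}
The locus of a factor in the suffix tree of $w[0]\ldots w[n+1]$, together with its length,
identifies the factor as a word. We call this pair the {\it name} of the word.

\section{Covering of borders}

Until Section~\ref{seclong} we fix the table~$g$. Let $M$ be the set of all runs of $w$ and all
maximal subrepetitions required in Problem~\ref{probg}, so that $|M|=\occ+O(n)$. The letters
just before and just after a factor are called its {\it flanks}. Whether a factor belongs
to~$M$ depends only on the factor as a word and on its flanks.

In~\cite{Kolpakov} a repeat is discarded when it is covered by a repeat of smaller period, which
amounts to the existence of a longer border. We use the {\it shortest} of the longer borders.

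\begin{lemma}
Let $u$ be a border of length $m\ge 1$ of $z=w[i..j)$, let $u\neq\bord(z)$, and let $v$ be the
shortest border of $z$ which is longer than~$u$. Then $\bord(v)=u$ and $2|v|\le |z|+m$.
If moreover (\ref{maxcond}) holds and the occurrences of $v$ as the prefix and as the suffix
of~$z$ have the same flanks, then both occurrences are maximal factors.
\label{lemcover}
\end{lemma}
{\bf Proof.} The borders of $v$ are exactly the borders of $z$ shorter than~$v$, so $\bord(v)=u$.
If $2|v|>|z|$, the intersection of the two occurrences of $v$ is a border of~$v$ of length
$2|v|-|z|$. Hence $2|v|-|z|\le m$.

Let $o=j-|v|$. The flanks are the same, so $w[o-1]=w[i-1]\neq w[j-m-1]$. Since $m<|v|$, we also
have $w[o+m]=w[i+m]\neq w[j]$. Thus $w[o..j)$ is maximal. The other occurrence is the same word
with the same flanks, so it is maximal too. \qed

\section{Tiles}

A {\it cell} is a pair $(i,j)$ with $1\le i<j\le n+1$. It stands for the factor $w[i..j)$.
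We group the cells by a dyadic form of the well-separated pair decomposition~\cite{CK}.

Let $t\ge 0$ and $s=2^t$. The {\it block} of level $t$ with number $k$ consists of those
$x\in\{1,\ldots,n+1\}$ for which $\lfloor x/s\rfloor=k$. A {\it tile} of level $t$ is a product
$A\times B$ of two nonempty blocks of level~$t$ whose numbers $k,k'$ satisfy
$$
k'-k\ge 11,\qquad \lfloor k'/2\rfloor-\lfloor k/2\rfloor\le 10 .
$$
The difference $\lfloor j/2^t\rfloor-\lfloor i/2^t\rfloor$ does not increase with~$t$, so every
cell with $j-i\ge 11$ lies in exactly one tile. For a tile put $d=k'-k$ and $L=(d-1)s$. Then
$11\le d\le 21$, and every cell $(i,j)$ of the tile satisfies
\begin{equation}
10s\le L<j-i<L+2s\le 22s .
\label{lengths}
\end{equation}

The {\it window} of the tile is the word $w[\min A-1]\ldots w[\max B]$. It has length $O(s)$,
and every position lies in $O(1)$ windows of each level. A factor is {\it inner} if it lies in
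the window together with its flanks. By~(\ref{lengths}), a factor of length at most $L$ which
starts in~$A$ or stops in~$B$ is inner.

A nonempty word is {\it branching} for the tile if, within the window, it occurs followed by two
different letters or occurs preceded by two different letters. Branching words correspond to
nodes in the suffix trees of the window and of its reversal. So there are $O(s)$ of them, and
they can be read off these trees. If a word is not branching, all its inner occurrences have the
same flanks.

Besides its branching words, a tile receives some words from~$M$. For a word $v$ let
$x_1<\ldots<x_k$ be the starting positions of the members of $M$ equal to~$v$. We say that $v$ is
{\it assigned} to a tile with parameters $s,L$ if $|v|\le L$ and for some $a<k$
\begin{enumerate}
\item the occurrence of $v$ at $x_a$ is inner;
\item $x_{a+1}-x_a<22s$, and the interval $(x_a,x_{a+1}]$ contains an odd multiple of~$s$.
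\end{enumerate}

\begin{lemma}
The word $v$ is assigned to $O(k)$ tiles. Given $x_1,\ldots,x_k$, these tiles can be listed,
possibly with repetitions, in $O(k)$ time.
\label{lemassign}
\end{lemma}
{\bf Proof.} Fix $a$ and put $\Delta=x_{a+1}-x_a$. At most five powers of two satisfy
$\Delta/22<s<\Delta$. If $s\ge\Delta$, an odd multiple of $s$ is a multiple of
$2^{\lceil\log_2\Delta\rceil}$. The interval $(x_a,x_{a+1}]$ contains at most one such multiple,
and it determines~$s$. So at most six levels satisfy the second condition. They are found in
constant time with precomputed tables of size $O(n)$ for logarithms and lowest set bits. On each
of these levels $O(1)$ windows contain~$x_a$. \qed

\medskip
Now fix a tile. Let $K$ be the set of its branching words of length at most~$L$ and of the words
assigned to it. A {\it candidate} is a branching word $u$ of length $m\le L-4s$. For a candidate
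put
$$
K_u=\{v\in K:\ \bord(v)=u\}.
$$
A cell $(i,j)$ of the tile is {\it $u$-good} if $u$ is a border of $w[i..j)$,
condition~(\ref{maxcond}) holds, and $j-i-m\le g(m)$. It is {\it $u$-principal} if in addition
$u=\bord(w[i..j))$.

\begin{proposition}
The factor of every $u$-principal cell belongs to~$M$. Conversely, if a subrepetition $r\in M$
has its cell in the tile, then $u=\bord(r)$ is a candidate and the cell is $u$-principal.
\label{propcand}
\end{proposition}
{\bf Proof.} The only point to check is that $\bord(r)$ is a candidate. It is branching
by~(\ref{maxcond}), and by~(\ref{lengths}) its length is less than $|r|/2<L/2+s\le L-4s$. \qed

\medskip
The next lemma is the basis of the algorithm.

\begin{lemma}
For a candidate $u$, a $u$-good cell $(i,j)$ is $u$-principal if and only if no word of $K_u$ is
a border of $w[i..j)$.
\label{lemcrit}
\end{lemma}
{\bf Proof.} Words of $K_u$ are longer than~$u$, which gives one direction. Let the cell be
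$u$-good but not $u$-principal. Take $v$ as in Lemma~\ref{lemcover}. Since $\bord(v)=u$, it is
enough to show that $v\in K$. Put $o=j-|v|$. By Lemma~\ref{lemcover} and~(\ref{lengths}),
$$
o-i\ge\frac{j-i-m}{2}>2s,\qquad |v|=(j-i)-(o-i)<L .
$$
If $v$ is branching, we are done.

Otherwise the inner occurrences of $v$ at $i$ and at $o$ have the same flanks, so they are
maximal by Lemma~\ref{lemcover}. Also $p(v)=|v|-m<j-i-m\le g(m)$. Hence both occurrences belong
to~$M$, and $i,o$ are among the positions $x_1,\ldots,x_k$ defined for~$v$. Since $o-i>2s$, the
interval $(i,o]$ contains an odd multiple of~$s$. This multiple lies in some $(x_a,x_{a+1}]$ with
$i\le x_a<x_{a+1}\le o$. Then $x_{a+1}-x_a<22s$ and the occurrence at $x_a$ is inner. So $v$ is
assigned to the tile. \qed

\section{Rectangles and folds}

We view the tile as a grid, ordered as is usual in text indexing (see, e.g.,~\cite{KU}). The
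{\it rows} are the positions $i\in A$, in the lexicographic order of the suffixes of the window
starting at them. The {\it columns} are the positions $j\in B$, in the lexicographic order of the
reversed prefixes of the window stopping at them. A {\it rectangle} is a product of an interval
of rows and an interval of columns in these orders.

For words $x,y$ of length at most $L$, the cells whose factors have the prefix~$x$ and the
suffix~$y$ form a rectangle $R(x,y)$, possibly empty. We write $R(v)$ for $R(v,v)$. We apply
Theorem~\ref{thmtools} to the window and to its reversal, and store in each node of the two
suffix trees the interval of rows, respectively columns, below it. This takes $O(s)$ time once
the letters of the window are replaced by their ranks. Afterwards $R(x,y)$ is found in constant
time from any occurrences of $x$ and $y$ in the window.

By Lemma~\ref{lemcrit}, the $u$-principal cells are exactly the $u$-good cells of
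\begin{equation}
R(u)\setminus\bigcup_{v\in K_u}R(v).
\label{free}
\end{equation}

To decompose such a set we use the folklore device of interleaving a word with its reversal.
The {\it fold} of a word $v$ of length $\ell$ is the word
$$
f(v)=v[1]\,v[\ell]\;v[2]\,v[\ell-1]\;\ldots\;v[\ell]\,v[1]
$$
of length $2\ell$. A word $u$ is a border of $v$ if and only if $f(u)$ is a proper prefix of
$f(v)$. If the longest common prefix and suffix of two words have lengths $\lambda$ and $\mu$,
then the longest common prefix of their folds has length $\min(2\lambda,2\mu+1)$. So the folds of
two factors of~$w$ can be compared lexicographically in constant time.

A prefix $\pi$ of $f(v)$ spells a prefix $x$ and a suffix $y$ of $v$, of lengths
$\lceil|\pi|/2\rceil$ and $\lfloor|\pi|/2\rfloor$. We put $R[\pi]=R(x,y)$. This is the set of
cells whose factors have a fold beginning with~$\pi$. In particular $R[f(v)]=R(v)$.

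No word of $K_u$ is a border of another one, because all of them have the longest border~$u$.
So none of their folds is a prefix of another one, and the rectangles $R(v)$ for $v\in K_u$ are
pairwise disjoint and contained in $R(u)$.

\begin{lemma}
Let $V\subseteq K_u$ be given in the lexicographic order of folds. In $O(1+|V|)$ time the set
$R(u)\setminus\bigcup_{v\in V}R(v)$ can be partitioned into $O(1+|V|)$ rectangles so that, for
every $v'\in K_u\setminus V$, the rectangle $R(v')$ meets at most four of them.
\label{lempart}
\end{lemma}
{\bf Proof.} We proceed as in a compressed quadtree. Drop the words with empty rectangles and
build the compacted trie of the remaining folds, with $f(u)$ as its root. This takes linear time,
since the folds are sorted and the common prefixes of neighbours are available.

Let $\pi$ be the root or an internal node, and let $a_1<\ldots<a_k$ be the first letters of its
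outgoing edges. Appending a letter to $\pi$ restricts only the rows if $|\pi|$ is even, and only
the columns if $|\pi|$ is odd. So $R[\pi a_1],\ldots,R[\pi a_k]$ are disjoint parallel bands of
$R[\pi]$ which appear in this order. The rest of $R[\pi]$ consists of at most $k+1$ maximal
bands, and we put these into the partition. Next, for an edge from $\pi$ to $\pi'$ with the first
letter~$a$, we cut $R[\pi a]\setminus R[\pi']$ into at most four rectangles and put these into
the partition. The leaves of the trie correspond to the rectangles $R(v)$, so we obtain a
partition of the required set.

For $v'\in K_u\setminus V$, the fold $f(v')$ is neither a prefix nor an extension of a fold
stored in the trie, so it branches off the trie. If it does so at a node $\pi$ by a new
letter~$a$, then $R(v')$ is contained in the band $R[\pi a]$, which lies in one of the bands
chosen for~$\pi$. If it does so inside an edge, then $R(v')$ is contained in the set
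$R[\pi a]\setminus R[\pi']$ of this edge. \qed

\section{Searching in rectangles}

We first treat range maxima with a forbidden colour.

\begin{proposition}
An array of distinct numbers, each having a colour, can be preprocessed in linear time so that
the largest entry of a given interval among those with colour different from a given colour~$a$
is found in constant time.
\label{propcolour}
\end{proposition}
{\bf Proof.} Mark an entry if the nearest larger entry to its left exists and has a different
colour. Build range maximum structures for all entries and for the marked entries.

Given a query, find the largest entry $x_0$ of the interval. If its colour is not~$a$, it is the
answer. Otherwise consider the part $I$ of the interval to the right of~$x_0$. The other part is
treated symmetrically. For every entry of~$I$, the nearest larger entry to its left is $x_0$ or
lies in~$I$. Let $x$ be the largest entry of $I$ with colour different from~$a$. If $x$ exists, it
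is marked, since $x_0$ and all larger entries of $I$ have colour~$a$. On the other hand, a marked
entry of $I$ with colour $a$ is smaller than some entry of $I$ with another colour. Hence $x$ is
the largest marked entry of~$I$, and $I$ has no marked entry if $x$ does not exist. \qed

\begin{lemma}
After $O(s)$ preprocessing of a tile, for any candidate $u$ and any rectangle $Q\subseteq R(u)$
one can find a $u$-good cell of $Q$, or learn that there is none, in constant time. All $k$ such
cells can be listed in $O(1+k)$ time.
\label{lemwitness}
\end{lemma}
{\bf Proof.} Let $m=|u|$. Give a row $i$ the {\it type} $(w[i-1],w[i+m])$ and a column $j$ the
type $(w[j-m-1],w[j])$. Condition~(\ref{maxcond}) says that the two types differ in both
components. In this case we call the row and the column {\it compatible}. It is enough to find a
compatible pair in $Q$ which minimizes $j-i$ and to compare this value with $m+g(m)$. Below,
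``largest'' and ``smallest'' refer to rows and columns as positions in~$w$.

Let the letters $a$ and $b$ be a first and a second component of types of known rows or columns,
so that we know occurrences of $au$ and $ub$ in the window. Then the largest row of $Q$ with
$w[i-1]\neq a$ and $w[i+m]\neq b$ is found in constant time. Indeed, the rows with $w[i+m]=b$ are
those where $ub$ starts, and they form an interval given by a locus query. We remove this
interval and apply Proposition~\ref{propcolour} to the at most two remaining intervals, with the
colours $w[i-1]$. These colours do not depend on~$u$, so one preprocessing serves all candidates.
Either restriction may also be omitted. In the same way we find the smallest column of $Q$ with
$w[j-m-1]\neq a$ and $w[j]\neq b$: the columns where $au$ stops form an interval, and the colours
are~$w[j]$.

Let $i_1$ be the largest row of~$Q$. Let $i_2$ be the largest row which differs from $i_1$ in the
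first component. Let $i_3$ be the largest row which differs from $i_1$ in the first component and
from $i_2$ in the second. Define $i_4,i_5$ likewise with the components exchanged. Some of these
rows may not exist.

For every column which has a compatible row in~$Q$, the largest such row is one of
$i_1,\ldots,i_5$. Indeed, if it is not~$i_1$, then the column agrees with $i_1$ in some
component, say the first. If it is not $i_2$ either, then the column agrees with $i_2$ in the
second component, so the row is~$i_3$. Hence it suffices to find the smallest compatible column
for each of these five rows.

To list all good cells, we report the cell found, cut the rest of $Q$ into at most four
rectangles, and continue recursively. \qed

\medskip
Lemmas \ref{lempart} and~\ref{lemwitness} would suffice if $K_u$ were sorted by folds. Sorting,
however, costs a logarithmic factor per word, which we cannot pay for every member of~$M$. Put
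$h=\lceil\log_2 n\rceil$ and call a word {\it frequent} if more than $h$ members of $M$ are equal
to it. Let $V_u$ be the set of words of $K_u$ which are frequent or branching for the tile, and
let $S_u=K_u\setminus V_u$. Only $V_u$ will be sorted by folds.

\begin{proposition}
For $v\in S_u$ the rectangle $R(v)$ has at most $h$ columns.
\label{propthin}
\end{proposition}
{\bf Proof.} The word $v$ is assigned to the tile, so one of its inner occurrences is in~$M$.
As $v$ is not branching, all its inner occurrences have the same flanks, and thus all of them are
in~$M$. As $v$ is not frequent, there are at most $h$ of them. Each column of $R(v)$ gives a
different inner occurrence. \qed

\begin{lemma}
Let $S_u$ be given, and let $V_u$ be given in the order of folds. If there are $k$ $u$-principal
cells, they can be listed in $O(1+|K_u|+k)$ time, apart from two sortings of $O(1+|K_u|+k)$ items
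by integer keys polynomial in~$n$.
\label{lemtile}
\end{lemma}
{\bf Proof.} Apply Lemma~\ref{lempart} to $V_u$ and call the resulting rectangles {\it coarse}.
Divide the columns of the tile into {\it slabs} of $h$ consecutive columns, the last slab being
possibly shorter. An intersection of a coarse rectangle with a slab is called a {\it strip} if it
contains a $u$-good cell.

To list the strips of a coarse rectangle, we find a good cell by Lemma~\ref{lemwitness}, output
the strip which contains it, and continue recursively on both sides of this strip. This costs
constant time per coarse rectangle and per strip. By Lemma~\ref{lempart} and
Proposition~\ref{propthin}, a rectangle $R(v)$ with $v\in S_u$ meets at most four coarse
rectangles and two slabs, so at most eight strips. A strip which meets no such rectangle contains
a $u$-principal cell, by~(\ref{free}). Since the strips are disjoint, their number is at most
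$8|S_u|+k$.

Cut each nonempty $R(v)$, $v\in S_u$, into at most two {\it pieces}, each lying in one slab. We
remove the pieces from the strips by two sweeps along the rows. A sweep stays inside one slab and
maintains sets of disjoint intervals of columns. Such a set is stored as an $h$-bit mask of left
endpoints together with an array of length~$h$. With one table of size $2^h=O(n)$, insertion,
deletion, predecessor and successor take constant time. The same arrays are reused by all sweeps.

The first sweep is made in each slab which has a strip or a piece, and it finds the intersecting
pairs of a piece and a strip. It keeps one set for the strips and one for the pieces crossing the
current row. When a rectangle enters, we walk through the intervals of the other set which meet
it. There are at most $8|S_u|$ pairs in total. For each pair we clip the piece to the strip.

The second sweep is made in each strip. It keeps the maximal intervals of columns which are free
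of clipped pieces in the current row. A piece which enters or leaves changes $O(1)$ of these
intervals. Whenever an interval changes, and at the end of the strip, we output the rectangle
which the interval has swept since its creation.

Each of the two kinds of sweeps needs one sorting of its events, by slab or strip and then by row,
with leaving events first. The result is a family of $O(|S_u|+k)$ disjoint rectangles which lie in
the set~(\ref{free}) and contain all its $u$-good cells. We list these cells by
Lemma~\ref{lemwitness}. \qed

\section{Algorithm for Problem~\ref{probg}}

We begin by preprocessing $w$ according to Theorem~\ref{thmtools}. We find all runs by
Theorem~\ref{thmruns}, and all members of $M$ of length at most $10$ by direct inspection. The
members of $M$ found so far are kept in buckets by length.

We also maintain a set $F$ of words in a balanced search tree ordered by folds. Initially $F$
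consists of the nonempty words which occur in $w[0]\ldots w[n+1]$ followed by two different
letters or preceded by two different letters. There are $O(n)$ of them, and they include the
branching words of all tiles. We compute their longest borders by period queries. All this takes
$O(n\log n)$ time.

The tiles with the same pair $(t,d)$ form a {\it round}. There are $O(\log n)$ rounds, and the
windows of one round have total length $O(n)$. We take the rounds in the lexicographic order of
$(t,d)$. In this order $L=(d-1)2^t$ never decreases, since the rounds $(t,21)$ and $(t+1,11)$ have
the same~$L$. A round consists of three stages.

At the first stage we {\it release} the members of $M$ of length at most $L$ which have not been
released before. We sort them by name and starting position. For each word $v$ among them we list
the tiles to which $v$ is assigned (Lemma~\ref{lemassign}), and leave with each of these tiles a
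record containing an inner occurrence of $v$ and the value~$c(v)$. If $v$ is frequent, we insert
it into~$F$. Then we traverse $F$ and give each word its rank in the order of folds.

At the second stage we replace the letters of every window of the round by their ranks in this
window, preprocess the tiles, and list their branching words. We sort these words, the records
left with the tiles, and the words of $F$ together by name. This removes duplicates within a tile
and supplies the longest borders and the ranks. One more sorting, by tile, name of the longest
border and rank, produces for every candidate $u$ of every tile the set $S_u$ and the ordered
set~$V_u$.

At the third stage we apply Lemma~\ref{lemtile} to all candidates of all tiles of the round,
making each of its two sortings for all of them at once. Among the factors obtained we skip the
runs. The others are reported and put into their buckets.

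\begin{theorem}
Problem~\ref{probg} can be solved deterministically in $O(n\log n+\occ)$ time.
\label{thmg}
\end{theorem}
{\bf Proof.} We show by induction that each round finds all subrepetitions of $M$ whose cells lie
in its tiles. Consider a round with parameter~$L$. By~(\ref{lengths}), a cell with
$11\le j-i\le L$ lies in a tile with a smaller parameter, which belongs to an earlier round. So at
the start of the round all members of $M$ of length at most~$L$ are known. In particular, all
members equal to a given word $v$ are released together, in the first round with $L\ge|v|$. No
tile to which $v$ is assigned is processed before this moment. Hence the sets $S_u$ and $V_u$ are
computed correctly. By Proposition~\ref{propcand} and Lemma~\ref{lemtile}, the round reports
exactly the required subrepetitions. Each is reported once, because a factor determines its tile
and its longest border.

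All sortings are radix sortings with base~$n$, so a list of $N$ items is sorted in $O(n+N)$ time.
A round makes $O(1)$ of them. Apart from insertions into~$F$, a round therefore takes $O(n+|F|)$
time, plus constant time for each released factor, each record, and each principal cell. Over all
rounds each of these three quantities sums to $O(|M|)$, where for the records we use
Lemma~\ref{lemassign}.

There are at most $|M|/h$ frequent words, so $|F|=O(n+|M|/\log n)$. Thus both the insertions
into~$F$ and the terms $O(n+|F|)$ of all rounds cost $O(n\log n+|M|)$. It remains to recall that
$|M|=\occ+O(n)$. \qed

\begin{corollary}
All maximal factors of $w$ with exponent greater than~1 can be listed in $O(n\log n+\occ)$ time,
where $\occ$ is their number.
\end{corollary}

Theorem~\ref{thmg} also holds when letters can only be compared, since they can be sorted in
$O(n\log n)$ time. In this model it is optimal, already for Problem~\ref{probdelta} with
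$\delta\le n^{-\varepsilon}$ for a fixed $\varepsilon>0$. This follows from the usual argument for
element distinctness (see~\cite{Kosolobov} for a similar bound for closed repeats).

\begin{proposition}
Let $1/n\le\delta<1$. A deterministic algorithm for Problem~\ref{probdelta} which accesses letters
only by comparisons makes at least $\frac{n}{2}\log_2\frac{1}{\delta}-O(n)$ comparisons on some
word with $\occ=0$.
\label{proplower}
\end{proposition}
{\bf Proof.} Let $k=\lfloor 1/\delta\rfloor$. Consider the words obtained from $1,2,\ldots,n$ by
permuting the letters inside each of the first $\lfloor n/k\rfloor$ groups of $k$ consecutive
positions. Add to the algorithm the $n-1$ comparisons of neighbouring positions. Then any two
consecutive integers of one group are compared. Otherwise we could make them equal without
changing the outcome of any comparison, and this would create a maximal $\delta$-subrepetition.
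So the outcomes determine the word, and some word needs $\lfloor n/k\rfloor\log_2 k!$
comparisons. \qed

\section{Subrepetitions with long borders}
\label{seclong}

To replace $\log n$ by $\log\frac{2}{\delta}$ we treat long borders separately. We search for
occurrences of aligned factors, as is done for gapped repeats in~\cite{GIIKM}. The periodic
families which arise correspond to the three types of repeats in~\cite{Kolpakov}. The additional
point is that a family can be filtered without being listed.

Let $\alpha=1/\delta$, and let $\tau$ be the least power of two such that $\tau\ge\alpha^2$.

\begin{lemma}
The maximal $\delta$-subrepetitions $r$ with $c(r)\ge 2\tau$ can be listed in $O(n+\occ)$ time.
\label{lemlong}
\end{lemma}
{\bf Proof.} For each $\ell=\tau,2\tau,4\tau,\ldots$ not exceeding $n$ we find those $r=w[i..j)$
for which $2\ell\le c(r)<4\ell$. Let $x$ be the least multiple of $\ell$ with $x\ge i$. The factor
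$z=w[x..x+\ell)$ lies in the prefix of $r$ of length $c(r)$. So $z$ also occurs at $x+p(r)$, and
$p(r)<4\alpha\ell$.

We therefore consider every positive multiple $x$ of $\ell$ with $x+\ell\le n+1$, and cut the
range $1\le p<4\alpha\ell$ into $O(\alpha)$ intervals of at most $\ell$ integers. Fix $x$ and one
interval. Let $P$ be the set of all $p$ in the interval such that $z$ occurs at $x+p$. By
Theorem~\ref{thmtools}, $P$ is an arithmetic progression and is found in constant time.

For $p\in P$ let $r_p=w[i_p..j_p)$ be the longest extension of $w[x..x+p+\ell)$ with period~$p$,
and let $c_p=|r_p|-p$. For any given $p$ these are found in constant time. We have to report $r_p$
exactly when $p(r_p)=p$ and
\begin{equation}
x-\ell<i_p,\qquad 2\ell\le c_p<4\ell,\qquad \delta p\le c_p<p .
\label{linear}
\end{equation}
In this way each required subrepetition is reported once. Under~(\ref{linear}) we have
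$|r_p|=O(\alpha\ell)=O(\ell^2)$, so a single value of $p$ is tested in $O(\log\ell)$ time. This
settles the case $|P|\le 1$.

Let $|P|\ge 2$, and let $q<\ell$ be the difference of~$P$. Both $z$ and the union of its
occurrences at $x+p$, $p\in P$, have period~$q$. Let $w[x'..x'')$ and $w[y'..y'')$ be their
respective longest extensions with period~$q$. For $p\in P$, shift the second of these factors to
the left by~$p$. Then both factors agree with the two-sided infinite $q$-periodic extension
of~$z$, and each is flanked by letters which disagree with it. Hence, for
$p\notin\{y'-x',\,y''-x''\}$,
$$
i_p=\max(x',y'-p),\qquad j_p=\min(x''+p,y'').
$$
The two exceptional values are tested directly if they lie in~$P$. They split the rest of $P$ into
at most three progressions, on each of which $i_p$, $j_p$ and $c_p$ are linear in~$p$. In each of
them the conditions~(\ref{linear}) select a progression $P'$ of consecutive terms, which is found
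in constant time.

If the terms of $P'$ exceed both exceptional values, then $r_p=w[x'..y'')$ for all $p\in P'$. Only
the first term can be the minimal period of this factor, and we test it.

Otherwise $r_p$ is properly contained in $r_{p+q}$ whenever $p,p+q\in P'$. We claim that
$p(r_p)=p$ implies $p(r_{p+q})=p+q$. Let $p'=p(r_{p+q})$. Then $p\le p'\le p+q$, and $p'\neq p$
because $r_p$ cannot be extended with period~$p$. Since $r_{p+q}$ contains $w[x..x+p+q+\ell)$, the
word $z$ occurs at $x+p'$. So $p'\in P$, which gives $p'=p+q$. Thus the values to be reported form
a final segment of~$P'$, and binary search finds it in $O(\log^2\ell)$ time.

Apart from constant time per reported factor, the total time is
$$
O\Bigl(n+\sum_{\ell}\frac{n}{\ell}\,\alpha\log^2\ell\Bigr)
=O\Bigl(n+\frac{n\alpha\log^2\tau}{\tau}\Bigr)=O(n),
$$
since $\alpha\le\sqrt{\tau}$. \qed

\section{Algorithm for Problem~\ref{probdelta}}

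By Lemma~\ref{lemlong} it remains to find the maximal $\delta$-subrepetitions with $c(r)<2\tau$.
Their length is at most $N=\lceil 2\tau(1+\alpha)\rceil=O(\alpha^3)$. Put
$g(m)=\lfloor\alpha m\rfloor$ for $m<2\tau$ and $g(m)=0$ otherwise. If $n\le 2N$, we apply
Theorem~\ref{thmg} to $w$ itself.

Otherwise we apply it to each of the words $w_k=w[kN+1]\ldots w[(k+2)N]$, $0\le k<n/N$, truncated
at the end of~$w$. The letters of all these words are replaced by local ranks with one radix
sorting. From the output for $w_k$ we keep the factors which start in its first $N$ positions and
satisfy~(\ref{maxcond}) in~$w$. A maximal factor of $w$ which is contained in $w_k$ is also
maximal in~$w_k$, so every required subrepetition is kept exactly once.

At most $4N$ factors of $w_k$ are its prefixes or suffixes. Every other factor in the output for
$w_k$ is a maximal $\delta$-subrepetition of~$w$, and it lies in at most two of the words~$w_k$.
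So the outputs have total size $O(n+\occ)$, and the total time is $O(n\log N+\occ)$. This proves
our main result.

\begin{theorem}
For every $0<\delta<1$, the maximal $\delta$-subrepetitions of a word of length~$n$ over an
integer alphabet can be listed deterministically in time $O(n\log\frac{2}{\delta}+\occ)$, where
$\occ$ is their number.
\label{thmdelta}
\end{theorem}

Together with Theorem~\ref{thmcount}, this answers the question of~\cite{Kolpakov}.
\begin{corollary}
Problem~\ref{probdelta} can be solved in $O(n/\delta)$ time.
\end{corollary}

\section{Conclusion}

Maximal repetitions with exponent below~2 can be listed in constant time each, with an overhead of
$O(n\log\frac{2}{\delta})$ for the threshold $1+\delta$ and of $O(n\log n)$ for no threshold at
all. Two questions remain. We do not know whether $O(n+\occ)$ time is possible for all $\delta$
over integer alphabets, where Proposition~\ref{proplower} does not apply. Over ordered alphabets
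we match the lower bound only for $\delta\le n^{-\varepsilon}$, because Lemma~\ref{lemlong} uses
integer letters. A comparison-based version of this lemma would give the optimal output-sensitive
bound in that model for every~$\delta$.

\begin{thebibliography}{99}

\bibitem{BDFP} G.~Badkobeh, A.~De~Luca, G.~Fici, S.~J.~Puglisi, Maximal closed substrings,
{\it Proc. SPIRE 2022}.

\bibitem{Runs} H.~Bannai, T.~I, S.~Inenaga, Y.~Nakashima, M.~Takeda, K.~Tsuruta, The ``runs''
theorem, {\it SIAM J. Comput.} {\bf 46} (2017), 1501--1514.

\bibitem{BKPR} D.~Belazzougui, D.~Kosolobov, S.~J.~Puglisi, R.~Raman, Weighted ancestors in suffix
trees revisited, {\it Proc. CPM 2021}; arXiv:2103.00462.

\bibitem{BF} M.~A.~Bender, M.~Farach-Colton, The LCA problem revisited, {\it Proc. LATIN 2000}.

\bibitem{BLPS} G.~S.~Brodal, R.~B.~Lyngs\o, C.~N.~S.~Pedersen, J.~Stoye, Finding maximal pairs with
bounded gap, {\it J. Discrete Algorithms} {\bf 1} (2000), 77--104.

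\bibitem{CK} P.~B.~Callahan, S.~R.~Kosaraju, A decomposition of multidimensional point sets with
applications to $k$-nearest-neighbors and $n$-body potential fields, {\it J. ACM} {\bf 42} (1995).

\bibitem{CKK} M.~Crochemore, R.~Kolpakov, G.~Kucherov, Optimal bounds for computing
$\alpha$-gapped repeats, {\it Inform. and Comput.} {\bf 268} (2019).

\bibitem{CS} J.~D.~Currie, K.~Saari, Least periods of factors of infinite words,
{\it RAIRO Theor. Inform. Appl.} {\bf 43} (2009).

\bibitem{Farach} M.~Farach, Optimal suffix tree construction with large alphabets,
{\it Proc. FOCS 1997}.

\bibitem{FK} J.~Fischer, D.~K\"oppl, Output-sensitive enumeration of maximal closed substrings in
linear space, arXiv:2610.38114 (2026).

\bibitem{GIIKM} P.~Gawrychowski, T.~I, S.~Inenaga, D.~K\"oppl, F.~Manea, Tighter bounds and optimal
algorithms for all maximal $\alpha$-gapped repeats and palindromes, {\it Theory Comput. Syst.}
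{\bf 62} (2018).

\bibitem{KU} J.~K\"arkk\"ainen, E.~Ukkonen, Lempel--Ziv parsing and sublinear-size index structures
for string matching, {\it Proc. WSP 1996}.

\bibitem{KRRW} T.~Kociumaka, J.~Radoszewski, W.~Rytter, T.~Wale\'n, Internal pattern matching
queries in a text and applications, {\it SIAM J. Comput.} {\bf 53} (2024); arXiv:1311.6235.

\bibitem{Kolpakov} R.~Kolpakov, Almost optimal searching of maximal subrepetitions in a word,
arXiv:2208.04380 (2022).

\bibitem{KK99} R.~Kolpakov, G.~Kucherov, Finding maximal repetitions in a word in linear time,
{\it Proc. FOCS 1999}, 596--604.

\bibitem{KKO} R.~Kolpakov, G.~Kucherov, P.~Ochem, On maximal repetitions of arbitrary exponent,
{\it Inform. Process. Lett.} {\bf 110} (2010); arXiv:0906.4750.

\bibitem{KPPK} R.~Kolpakov, M.~Podolskiy, M.~Posypkin, N.~Khrapov, Searching of gapped repeats and
subrepetitions in a word, {\it J. Discrete Algorithms} {\bf 46--47} (2017); arXiv:1309.4055.

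\bibitem{Kosolobov} D.~Kosolobov, Closed repeats, arXiv:2410.00209 (2024).

\end{thebibliography}

\end{document}
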